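\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KS}{\EuScript K}
\newcommand{\YS}{\EuScript Y}
\newcommand{\JS}{\EuScript J}
\newcommand{\CS}{\EuScript C}
\newcommand{\cal}[1]{\mathcal{#1}}
\newcommand{\qdeg}{\mathbf{q}}
\newcommand{\tdeg}{\mathbf{t}}
\newcommand{\oone}{\mathbf{1}}
\newcommand{\un}{\mathbf{un}}
\newcommand{\zip}{\mathbf{zip}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\symg}{\mathfrak{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\HHH}{HHH}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\FHilb}{FHilb}
\DeclareMathOperator{\Perf}{Perf}
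\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Link splitting and the GNR conjecture]{Link splitting and the failure of the
Gorsky--Negu\c{t}--Rasmussen conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove, for every number $n\geq 2$ of strands, the conjecture of
Gorsky--Negu\c{t}--Rasmussen that sheaves on the dg flag Hilbert scheme map monoidally to
complexes of Soergel bimodules. The obstruction is that the link splitting map acts
non-trivially on its own cone. It applies equally to the isospectral Hilbert scheme, and it is
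detected by the triply-graded homology of the figure-eight knot. Passing to the link splitting
deformation, we then compute the monoidal category generated by the two-strand full twist: it
is glued from the two charts of the isospectral Hilbert scheme along an explicit monoidal
functor that is not symmetric. As an application, we prove that for all $n\geq 2$ the
expected monoidal dg functor from the ordinary Hilbert scheme to the deformed category does
not exist either.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Triply-graded Khovanov--Rozansky homology assigns to a braid a complex of Soergel bimodules,
and to its closure a triply-graded vector space. Over the past decade, both have been tied to
Hilbert schemes of points in the plane: full twists behave like line bundles, and link homology
behaves like sheaf cohomology \cite{GNR,OR2,GH,HRW,HL}. The strongest form of this dictionary
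also matches the composition of braids with the tensor product of sheaves. In this paper we
show that this form is false, and we determine what replaces it on two strands.

\subsection{Full twists and line bundles}

Let $(\KS_n,\star,\oone)$ be the bounded homotopy category of Soergel bimodules for $\symg_n$,
and let $\FT_k\in\KS_n$ be the Rouquier complex of the full twist on the first $k$ strands. The
flag Hilbert scheme $\FHilb_n(\C)$ parametrizes full flags of subschemes of the plane supported
on the line $y=0$. It carries tautological bundles $\cal T_1,\dots,\cal T_n$, a dg enhancement,
and an action of a two-dimensional torus whose weights are denoted $q$ and $t$.

\begin{conj}[{\cite[Conjecture 1.1]{GNR}}]\label{conj:GNR}
There is an adjoint pair of exact functors
\[
\iota^*\colon D^b\big(\mathrm{Coh}_{\C^*\times\C^*}\FHilb_n^{\dg}(\C)\big)
\rightleftarrows \KS_n : \iota_*
\]
preserving the $q$- and $t$-gradings, with $\iota^*$ monoidal and fully faithful. They exchange
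$\det\cal T_k$ and $\FT_k$ for $1\leq k\leq n$, and triply-graded homology is given by
$\HHH(M)\cong H^*(\iota_*M\otimes\wedge^\bullet\cal T_n^\vee)$.
\end{conj}

This conjecture has guided much subsequent work, including \cite{El,BT} and the proposal
concerning threaded digons in \cite[\S 1.6.2]{HRW}.

\begin{thm}\label{thm:GNR}
Conjecture \ref{conj:GNR} is false for every $n\geq2$.
\end{thm}

\subsection{From link splitting to an obstruction}

Changing a crossing gives the \emph{splitting map} $\Sigma\colon\FT_2\to\oone$, whose
deformation drives the link splitting results of \cite{GH,HRW}. Under Conjecture
\ref{conj:GNR}, it corresponds to a section $\psi$ of a line bundle. Such a section acts by zero
on its own Koszul complex. We show that $\Sigma$ does \emph{not} act by zero on $\cone(\Sigma)$,
much as $2$ does not act by zero on the mod $2$ Moore spectrum. The flag Hilbert scheme plays
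almost no role in this argument, so it yields the following more general statement.

\begin{thm}\label{thm:general}
Let $\beta$ be a pure braid on $n\geq2$ strands whose first two strands have linking number one.
Let $\cal X$ be a derived stack with a line bundle $\cal L$ and maps
$\cal O\xrightarrow{z}\cal L\xrightarrow{\psi}\cal O$. No exact monoidal functor
$\Perf(\cal X)\to\KS_n$ sends $\cal L$ to the Rouquier complex of $\beta$ and sends $\psi z$ to a
polynomial that is not divisible by $(x_1-x_2)^2$.
\end{thm}

For example, let $\cal X$ be Haiman's isospectral Hilbert scheme \cite{Ha}, let $\psi$ be the
inclusion of the exceptional ideal $\cal O(1)$, and let $z$ be the Vandermonde determinant. We
find that no exact monoidal functor sends $\cal O(1)\mapsto\FT_n$ and $x_i\mapsto x_i$. The same
holds with $\KS_n$ replaced by its link splitting deformation $\YS_n$, which maps monoidally to
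$\KS_n$.

Theorem \ref{thm:GNR} cannot be avoided by relaxing the coherence conditions on $\iota^*$. The
triangulated category generated by $\oone$ and $\FT_2$ contains objects that do not commute
even up to isomorphism (Proposition \ref{prop:noncomm}). Moreover, the projection formula for
$\iota_*$ already contradicts the Betti numbers of small links.

\begin{thm}\label{thm:numerical}
Let $n\geq3$. Let $\cal X$ be a derived stack with a line bundle $\cal L$, a map
$\psi\colon\cal L\to\cal O$, and a complex of sheaves $\cal W$. One cannot assign complexes of
quasi-coherent sheaves $\cal B(M)$ to the objects $M\in\KS_n$ so that, up to grading shift,
\begin{enumerate}
\item $\cal B(\FT_2\star M)\cong\cal L\otimes\cal B(M)$,
\item $\cal B(\cone(\Sigma)\star M)\cong\cone(\psi)\otimes\cal B(M)$, and
\item $\HHH(M)\cong H^*(\cal X,\cal B(M)\otimes\cal W)$.
\end{enumerate}
\end{thm}

Indeed, these properties would force the reduced homology of the figure-eight knot to have
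dimension $3$.

\subsection{Gluing, and the ordinary Hilbert scheme}

The next question is what structure the full twist does generate. We answer it on two strands,
in the deformed category. After removing the center of mass, the isospectral Hilbert scheme is
the blowup of the $(x,y)$-plane at the origin. With $v=y/x$, its two charts and their
intersection have coordinate rings
\begin{equation}\label{eq:charts}
A_1=\C[x,v],\qquad A_2=\C[y,v^{-1}],\qquad A_{12}=\C[x,v^{\pm1}].
\end{equation}
Monoidal functors between module categories come from morphisms of $E_2$-algebras. As we recall
in \S\ref{s:E2}, such a morphism out of a polynomial ring is encoded by a \emph{generating
function}, which is linear exactly for ordinary ring homomorphisms.

\begin{thm}\label{thm:gluing}
Let $\JS$ be the cocomplete category generated by the powers of the deformed, reduced,
two-strand full twist. There is a monoidal equivalence
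\[
\JS\simeq\Mod(A_1)\times_{\Mod(A_{12})}\Mod(A_2).
\]
Here $A_1\to A_{12}$ is the inclusion, while $A_2\to A_{12}$ is the morphism of $E_2$-algebras
$\Theta$ with generating function
\[
\Theta^\sharp(p\,y+p'v^{-1})=p\,y+p'v^{-1}+c\,v\,p^2
\]
for a \textbf{non-zero} constant $c$.
\end{thm}

Setting $c=0$ would give the usual tensor product of sheaves on the blowup. The obstruction in
Theorem \ref{thm:general} is thus invisible on each chart, and lives in the gluing.

The section $\psi$ does not descend to the ordinary Hilbert scheme $\Hilb_n=\Hilb_n(\C^2)$, so
one might hope that a monoidal functor survives there. Theorem \ref{thm:gluing} produces a
second obstruction, proportional to $c^2$, which rules this out.

\begin{thm}\label{thm:Hilb}
For $n\geq2$, there is no monoidal dg functor $\Perf(\Hilb_n)\to\YS_n$ that sends $\cal O(1)$ to
$\FT_n$ and acts on global functions by the inclusion
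$\C[\xx,\yy]^{\symg_n}\subset\C[\xx,\yy]=\End_{\YS_n}(\oone)$.
\end{thm}

Here, monoidal dg functors are understood in the homotopy-coherent sense, and the $y_i$ have
cohomological degree two on both sides; see \S\ref{s:Hilb}.

\subsection{Relation to previous work}

Our results concern tensor products, and they leave several parts of the picture intact. They
do not affect the realization of $\HHH$ by sheaves on $\Hilb_n$ due to Ho--Li \cite{HL}, the
computation of full twist homology in \cite{GH}, or any theorem of \cite{HRW}. Nor do they
contradict the formula in \cite{GNR} for the homology of products of full twists.
Oblomkov--Rozansky \cite{OR1,OR2} construct functors from the \emph{free} flag Hilbert scheme
and from $\Hilb_n$ to a matrix factorization model of the undeformed category. Our theorems do
not apply to these: $\psi$ does not extend to the free scheme, and Theorem \ref{thm:Hilb}
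concerns the deformed category.

The skein triangle that we use is standard \cite{Ra,GH,HRW}. The obstruction for a morphism to
act by zero on its own cone was studied for eigenmaps by Elias--Hogancamp \cite{EH}. The idea
that the tensor product of sheaves on a complex Lagrangian is deformed by a class in
$H^1(\Sym^2T)$ is due to Kapustin--Rozansky--Saulina \cite{KRS}; the term $c\,v\,p^2$ is a
\v{C}ech cocycle of this kind. Theorem \ref{thm:Hilb} was suggested by the non-trivial
associator in Rozansky--Witten theory \cite{RW}. The calculus of generating functions in
\S\ref{s:E2} is that of Voronov's non-linear pullbacks \cite{Vo,Khu}. We include proofs of the
parts that we need.

\subsection{Further questions}

Theorem \ref{thm:gluing} suggests a corrected form of Conjecture \ref{conj:GNR}. We expect the
subcategory of $\YS_n$ generated by $\FT_1,\dots,\FT_n$ to be the deformation, in the sense of
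\cite{KRS}, attached to the map $\FHilb_n^{\dg}(\C^2)\to\Hilb_n\times(\C^2)^n$. We do not prove
this. We also leave open whether a non-monoidal $\iota^*$ exists for all $n$, and whether
Theorem \ref{thm:Hilb} holds for the undeformed category $\KS_n$.

\subsection{Coefficient conventions}

We work over $\C$, although any field of characteristic zero would do. In Theorems
\ref{thm:general} and \ref{thm:numerical}, $\cal X$ may carry a torus action that accounts for
the gradings. Sheaves are then equivariant, characters correspond to grading shifts, and we
suppress both from the statements.

\section{Categorical background}

\subsection{Soergel bimodules}

We follow the notation of \cite{HRW}. The symbols $\qdeg$ and $\tdeg$ record the internal and
cohomological degrees, and also denote the corresponding shifts. Let $R=\C[x_1,\dots,x_n]$ with
$\wt(x_i)=\qdeg^2$. All $\Hom$-spaces are summed over all degrees, and are $R$-modules via the
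left action. The right action is indicated by a prime.

Set $x=x_1-x_2$ and $B=\qdeg^{-1}R\otimes_{R^{s_1}}R$. The maps $\un\colon f\otimes g\mapsto fg$
and $\zip\colon1\mapsto\frac12(x\otimes1+1\otimes x)$ freely generate the $R$-modules
$\Hom(B,R)$ and $\Hom(R,B)$, and
\begin{equation}\label{eq:homs}
\End(B)=R[x']/(x^2-x'^2),\qquad\un\circ\zip=x,\qquad\zip\circ\un=\tfrac12(x+x').
\end{equation}
The Rouquier complex of a braid $\beta$ is denoted $T_\beta$. For the first Artin generator, we
write
\[
T=\big(B\xrightarrow{\un}\qdeg^{-1}\tdeg R\big),\qquad
T^{-1}=\big(\qdeg\tdeg^{-1}R\xrightarrow{\zip}B\big),\qquad F=T\star T=\FT_2.
\]
Left multiplication by $x_i$ on $T_\beta$ is homotopic to right multiplication by the variable
at the other end of the same strand. In particular, $x+x'$ is null-homotopic on $T$, and the two
actions of $R$ on a pure braid are homotopic.

\subsection{The link splitting deformation}

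Introduce parameters $y_1,\dots,y_n$ of weight $\qdeg^{-2}\tdeg^2$. Let $\YS_n$ be the monoidal
dg category of bounded curved complexes of Soergel bimodules with curvature
$\sum_i(x_i-x_i')y_i$; see \cite{GH} or \cite[\S4.3]{HRW}. The Rouquier complex of a pure braid
lifts to $\YS_n$, uniquely up to homotopy equivalence, and the two actions of $R$ on the lift
are again homotopic. Setting all $y_i=0$ gives an exact monoidal functor to $\KS_n$. By
homological perturbation, an object is contractible if its image in $\KS_n$ is
\cite[\S4.3]{HRW}.

\subsection{Koszul complexes}

The following is the only property of tensor products of sheaves needed in \S\ref{s:split}.

\begin{lem}\label{lem:Koszul}
Let $\CS$ be a $\C$-linear, stable, presentably symmetric monoidal $\infty$-category, for
example that of quasi-coherent sheaves on a derived stack. Let $L$ be an invertible object such
that the flip on $L\otimes L$ is the identity, and let $\psi\colon L\to\oone$. Then
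$\psi\otimes\id_{\cone(\psi)}=0$. Consequently,
\[
\cone(\psi)\otimes\cone(\psi)\cong\cone(\psi)\oplus L\otimes\cone(\psi)[1].
\]
\end{lem}

\begin{proof}
The free commutative algebra on $L$ is $\Sym(L)=\bigoplus_{k\geq0}L^{\otimes k}$. The maps $0$
and $\psi$ define two algebra maps $\Sym(L)\to\oone$. The first exhibits $\oone$ as the cone of
$L\otimes\Sym(L)\to\Sym(L)$, so the algebra $\oone\otimes_{\Sym(L)}\oone$ has underlying object
$\cone(\psi)$. Its unit $\eta$ satisfies $\eta\psi=0$, and $\psi\otimes\id$ factors through
$\eta\psi\otimes\id$.
\end{proof}

For a line bundle on a dg scheme, the null-homotopy is simply the identity map from
$\cal L\otimes\cal O$ to $\cal L$.

\section{The splitting map and its cone}\label{s:split}

\subsection{The skein triangle}

\begin{defi}
Let $\kappa\colon T\to T^{-1}$ be the chain map given by the identity of $B$. The
\emph{splitting map} is $\Sigma=\kappa\star\id_T\colon F\to\oone$. We write $C=\cone(\Sigma)$
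and $K=\cone(x\colon\qdeg^2\oone\to\oone)$.
\end{defi}

\begin{lem}\label{lem:skein}
We have $\cone(\kappa)\simeq\qdeg^{-1}K$ and $K\star T\simeq T\star K$. Moreover,
\[
C\simeq\qdeg^{-1}K\star T,\qquad
C\star C\simeq\qdeg^{-2}K\star T^2\oplus\tdeg^{-1}K\star T^2.
\]
\end{lem}

\begin{proof}
Gaussian elimination of the two copies of $B$ in $\cone(\kappa)$ leaves two copies of $R$,
joined by $\pm\un\circ\zip=\pm x$. The complexes $K\star T$ and $T\star K$ are the cones of $x$
and $x'$ on $T$, and $x$ is homotopic to $-x'$ there. The last formula follows since $x$ is
null-homotopic on $K$, so that $K\star K\simeq K\oplus\qdeg^2\tdeg^{-1}K$.
\end{proof}

\begin{prop}\label{prop:key}
The following hold in $\KS_n$.
\begin{enumerate}
\item The $R$-module $\Hom(F,\oone)$ is free of rank one, generated by $\Sigma$.
\item For every $g\in\Hom(\oone,F)$, the polynomial $\Sigma\circ g$ is divisible by $x$.
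\item If $r\in R$ annihilates $\Sigma\star\id_C$, then $r$ is divisible by $x$. In particular,
$\Sigma\star\id_C\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $-\star T$ is an $R$-linear equivalence, so we may work with $\kappa$.

(1) The complex of maps from $T$ to $T^{-1}$ is
\[
R\longrightarrow R\cdot\un\oplus R\cdot\zip\longrightarrow\End(B),
\]
in degrees $-2,-1,0$. The first map sends $1$ to $(\pm\un,\pm\zip)$, and the second sends both
generators to $\pm\frac12(x+x')$. The homology is $\End(B)/(x+x')\cong R$, generated by
$\kappa$.

(2) Suppose that $\tilde g\colon T^{-1}\to T$ and that $\kappa\tilde g$ is homotopic to
$r\cdot\id$. The map $\kappa\tilde g$ vanishes on the term $R$ of $T^{-1}$, since it lands in
$B$. Hence $r=h\circ\zip$ for some $h\in\Hom(B,R)$, and $r\in(x)$ by \eqref{eq:homs}.

(3) By Lemma \ref{lem:skein}, $\Sigma\star\id_C$ is isomorphic to a shift of
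$\kappa\star\id_K\star\id_{T^2}$. Thus $r\cdot(\kappa\star\id_K)=dh+hd$ for some homotopy $h$.
Compare the components of the two sides from $B$ to $B$ in cohomological degree zero. On the
left, this component is $r$. Every component of the differentials of $T\star K$ and
$T^{-1}\star K$ is $\pm\un$, $\pm\zip$, or $\pm x'$. So on the right, we obtain a sum of
multiples of $x'$ and of maps that factor through $R$. By \eqref{eq:homs}, these lie in the
ideal $(x,x')\subset\End(B)$. Since $\End(B)/(x,x')=R/(x)$, we conclude that $r\in(x)$.
\end{proof}

\subsection{Flag and isospectral Hilbert schemes}

Recall that the pure braid group is generated by braids $\beta_{ij}$ for $i<j$, with
$\beta_{12}=\sigma_1^2$. Each $\beta_{ij}$ is conjugate to $\sigma_1^2$, and it becomes trivial
after one crossing change between strands $i$ and $j$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that such a functor exists, and let $f\colon T_\beta\to\oone$ and
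$g\colon\oone\to T_\beta$ be the images of $\psi$ and $z$. Lemma \ref{lem:Koszul} gives
$f\star\id_{\cone(f)}=0$.

Let $\KS_{(x)}$ be obtained from $\KS_n$ by localizing all $\Hom$-complexes at the prime ideal
$(x)\subset R$. Cones in $\KS_n$ remain cones in $\KS_{(x)}$. The two actions of $R$ on a pure
braid are homotopic, so $\star$ extends to morphisms of $\KS_{(x)}$ as long as the left factor
is a morphism between pure braids.

By Lemma \ref{lem:skein}, the cone of a crossing change between strands $i$ and $j$ is the cone
of $x_i-x_j$ on a Rouquier complex. It vanishes in $\KS_{(x)}$ unless $\{i,j\}=\{1,2\}$. Write
$\beta$ as a word in the $\beta_{ij}^{\pm1}$, and delete all letters other than
$\beta_{12}^{\pm1}$. By the assumption on linking numbers, this gives an isomorphism
$\phi\colon T_\beta\to F$ in $\KS_{(x)}$.

Proposition \ref{prop:key}(1) gives $f=r\,\Sigma\phi$ for some $r\in R_{(x)}$. By part (2), $fg$
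is then divisible by $rx$. Since $x^2$ does not divide $fg$, the element $r$ is a unit. Hence
$\cone(f)\cong C$ in $\KS_{(x)}$, and the arrow $f\star\id_{\cone(f)}$ is isomorphic to
$\Sigma\star\id_C$. The latter is non-zero in $\KS_{(x)}$ by part (3), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GNR}]
The dg scheme $\FHilb_n^{\dg}(\C)$ is constructed in \cite{GNR} as a tower. In particular, it
maps to $\FHilb_2^{\dg}(\C)$, from which $\cal T_2$ is pulled back. The latter scheme
parametrizes commuting matrices
\[
X=\begin{pmatrix}x_1&0\\z&x_2\end{pmatrix},\qquad Y=\begin{pmatrix}0&0\\w&0\end{pmatrix}
\]
with cyclic vector $(1,0)$, up to rescaling $(z,w)$. Thus it is the hypersurface
$\{(x_1-x_2)w=0\}$ in $\C^2\times\mathbb P^1$, with trivial dg structure, and
$\det\cal T_2=\cal O(1)$.

Define a section $\psi$ of $\cal O(-1)$ by $\psi=(x_1-x_2)/z$ where $z\neq0$, and by $\psi=0$
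where $w\neq0$. These formulas agree on the overlap, and $\psi z=x_1-x_2$. This function has
weight $q$, and it is non-zero on $\FHilb_n^{\dg}(\C)$, as one sees on the locus of distinct
points. A faithful, grading-preserving $\iota^*$ must therefore send it to a non-zero linear
form in $R$. Restricting $\iota^*$ to perfect complexes contradicts Theorem \ref{thm:general}
with $\beta=\sigma_1^2$.
\end{proof}

\subsection{The figure-eight knot}

\begin{proof}[Proof of Theorem \ref{thm:numerical}]
For $M\in\KS_n$, let $d_N(M)$ be the dimension of the part of $\HHH(M)$ in $\qdeg$-degrees at
most $N$. Set $\rho(M)=\lim_{N\to\infty}d_N(M)/N$, when this limit exists. This number is
additive and unchanged by shifts. For a braid $\beta$ that closes to a knot, $\HHH(T_\beta)$ is
the tensor product of the reduced homology with the unknot homology
$\C[x_1]\otimes\wedge[\eta]$ \cite{Kh,Ra}. Thus $\rho(T_\beta)$ is the dimension of the reduced
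homology.

Suppose that $\cal B$ exists. Properties (1) and (2) and Lemma \ref{lem:Koszul} show that, up to
shifts,
\[
\cal B(C\star C\star M)\cong\cal B(C\star M)\oplus\cal B(F\star C\star M).
\]
Property (3) and Lemma \ref{lem:skein} then give
\begin{equation}\label{eq:prediction}
2\rho(K\star T^2\star M)=\rho(K\star T\star M)+\rho(K\star T^3\star M).
\end{equation}
Note that $\HHH(K\star T_\beta)$ is the sum of the kernel and the cokernel of $x_1-x_2$ on
$\HHH(T_\beta)$, up to shifts.

Take $M=T_\gamma$ with
$\gamma=\sigma_1^{-2}\sigma_2\sigma_1^{-1}\sigma_2\cdot\sigma_3\cdots\sigma_{n-1}$. The closures
of $\sigma_1\gamma$, $\sigma_1^2\gamma$, and $\sigma_1^3\gamma$ are the figure-eight knot, the
positive Hopf link, and the unknot. For the last, use
$\sigma_1\sigma_2\sigma_1^{-1}=\sigma_2^{-1}\sigma_1\sigma_2$.

On the homology of a knot, $x_1-x_2$ acts by zero. The right-hand side of \eqref{eq:prediction}
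is therefore $2D+2$, where $D$ is the dimension of the reduced homology of the figure-eight
knot. In the Hopf link, the first two strands lie on different components. As a module over
$\C[x]$, and up to shifts, its homology is
\[
\big(\C[x]\oplus\C[x]\oplus\C[x]/(x)\big)\otimes\C[x_1+x_2]\otimes\wedge[\eta];
\]
see e.g. \cite[Corollary 1.6]{GH}. The left-hand side of \eqref{eq:prediction} is thus
$2(1+1+2)=8$, which gives $D=3$. But the HOMFLYPT polynomial of the figure-eight knot is
$a^2+a^{-2}+1-q^2-q^{-2}$, so $D\geq5$.
\end{proof}

\subsection{Complexes that do not commute}

\begin{prop}\label{prop:noncomm}
The complexes $M=B\star K$ and $N=K\star B$ lie in the triangulated subcategory of $\KS_n$
generated by shifts of $\oone$ and $F$. No shift of $M\star N$ is homotopy equivalent to
$N\star M$.
\end{prop}

\begin{proof}
We suppress shifts. The subcategory contains $K$ and $C\simeq K\star T\simeq T\star K$. Since
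$B$ is the cone of a map between $T$ and $\oone$, it also contains $M$ and $N$.

The complex $M\star N$ is equivalent to two copies of $B\star K\star B$. As a complex of
$R^{s_1}$-modules, the cone of $x$ on $R=R^{s_1}\oplus xR^{s_1}$ is equivalent to the cone of
$x^2$ on $R^{s_1}$. Hence $B\star K\star B$ is equivalent to the cone of $x^2$ on $B$, and the
minimal complex of $M\star N$ has four indecomposable terms. On the other hand,
$B\star B\cong B\oplus B$, so $N\star M$ consists of two copies of $K\star B\star K$. This
complex is minimal and has eight terms. Homotopy equivalent minimal complexes are isomorphic,
so the result follows.
\end{proof}

\section{$E_2$-algebras and generating functions}\label{s:E2}

\subsection{Endomorphisms of the unit}\label{ss:unit}

From now on, monoidal categories are $\C$-linear, stable, presentable $\infty$-categories, and
tensor products and functors preserve colimits. A small monoidal dg category embeds fully
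faithfully and monoidally in such a category, namely its dg modules. Everything in this section
holds with or without an additional $\qdeg$-grading. We use three standard facts.

\begin{enumerate}
\item[(a)] The complex $\End(\oone)$ is an $E_2$-algebra, functorially in monoidal functors. If
the shifts of $\oone$ are compact generators, then the category is naturally and monoidally
equivalent to $\Mod(\End(\oone))$ \cite[\S4.8.5 and \S7.1.2]{Lu}.

\item[(b)] Suppose that $\CS$ is generated by a group of compact invertible objects. Let
$f\colon\oone\to L$ be a map to one of them, and suppose that
$M\star\cone(f)\simeq\cone(f)\star M$ for each generator $M$. These objects then generate a
two-sided ideal. The quotient $\CS[f^{-1}]$ is monoidal, and monoidal functors that invert $f$
factor through it \cite[Propositions 2.2.1.9 and 4.1.7.4]{Lu}.

\item[(c)] The unital operad $E_2$ is formal \cite{Ta,Fr}. Hence $E_2$-algebras are equivalent
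to dg Gerstenhaber algebras, i.e.\ commutative dg algebras $\cal E$ with a compatible dg Lie
structure on $\cal E[1]$. This equivalence preserves cohomology rings, and it takes a
commutative algebra to the same algebra with zero bracket.
\end{enumerate}

\subsection{Generating functions}

An \emph{even algebra} is a commutative dg algebra concentrated in even cohomological degrees.
Its differential is zero. Let $\phi\colon A\to A'$ be a morphism of $E_2$-algebras between even
algebras. Forgetting products gives an $L_\infty$-morphism between abelian Lie algebras, that
is, symmetric maps $\phi_k\colon A^{\otimes k}\to A'$ of weight $\tdeg^{2-2k}$. For parity
reasons, these depend only on the homotopy class of $\phi$. The map $\phi_1$ is the induced
ring homomorphism.

Let $\mathfrak m$ be a nilpotent commutative algebra in even degrees. For
$g\in A\otimes\mathfrak m$ of weight $\tdeg^2$, set
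\[
\phi^\sharp(g)=\sum_{k\geq1}\frac1{k!}\phi_k(g,\dots,g).
\]
This is the induced map on Maurer--Cartan elements, so it is compatible with composition. If
$\phi$ is an ordinary ring homomorphism, then $\phi^\sharp=\phi$. By passing to limits, we also
allow $\mathfrak m$ to be the maximal ideal of a power series ring.

\begin{defi}
Given homogeneous $a_1,\dots,a_r\in A$, introduce variables $p_i$ with
$\wt(p_ia_i)=\tdeg^2$. The \emph{generating function} of $\phi$ with respect to the $a_i$ is
\[
S(p)=\phi^\sharp(p_1a_1+\dots+p_ra_r)\in A'[[p_1,\dots,p_r]].
\]
\end{defi}

\begin{lem}\label{lem:formal}
Let $A=\C[a_1,\dots,a_r]$ be an even polynomial algebra.
\begin{enumerate}
\item Two morphisms of $E_2$-algebras from $A$ to an even algebra are homotopic if their
generating functions agree.
\item Every $E_2$-algebra with cohomology ring $A$ is equivalent to $A$, by an equivalence that
induces the identity on cohomology.
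\item Suppose that a morphism of $E_2$-algebras $A\to\cal E$ identifies $H(\cal E)$ with a
localization $A'$ of $A$. Then it factors as the inclusion $A\to A'$ followed by an equivalence
$A'\simeq\cal E$.
\end{enumerate}
\end{lem}

\begin{proof}
We work with Gerstenhaber algebras. The forgetful functor to shifted dg Lie algebras has left
adjoint $\Sym$, which preserves quasi-isomorphisms. The algebra $A$ is $\Sym$ of an abelian Lie
algebra, whose Chevalley--Eilenberg algebra is $\C[[p_1,\dots,p_r]]$. Homotopy classes of maps
$A\to\cal E$ are therefore gauge classes of Maurer--Cartan elements of $\cal E[[p]]$ without
constant term \cite{Hi}. When $\cal E$ is even, this element is the generating function, which
proves (1).

For (2), choose cycles $\tilde a_i$ representing the $a_i$. The element $\sum p_i\tilde a_i$
extends order by order to a Maurer--Cartan element, since the obstructions lie in odd
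cohomology. The resulting map from $A$ is a quasi-isomorphism.

For (3), represent the morphism by strict maps
$A\xleftarrow{\sim}\tilde A\to\cal E$. Choose cycles in $\tilde A$ that lift the elements to be
inverted, and invert them in all three algebras. Brackets extend uniquely to localizations, and
localization is exact. We obtain quasi-isomorphisms
$A'\leftarrow\tilde A_{\mathrm{loc}}\to\cal E_{\mathrm{loc}}\leftarrow\cal E$.
\end{proof}

The generating function determines $\phi^\sharp$ on all functions of the $a_i$, by the following
formula of \cite{Vo,Khu}.

\begin{lem}\label{lem:crit}
Let $\phi\colon A\to A'$ be a morphism of $E_2$-algebras between even algebras.
\begin{enumerate}
\item The derivative of $\phi^\sharp$ at any $g\in A\otimes\mathfrak m$ is a ring homomorphism
$A\otimes(\C\oplus\mathfrak m)\to A'\otimes(\C\oplus\mathfrak m)$.
\item Let $g=g(a_1,\dots,a_r)$ be a rational function of the $a_i$ whose numerator has
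coefficients in $\mathfrak m$ and whose denominator is invertible in $A$. Then
\begin{equation}\label{eq:crit}
\phi^\sharp(g)=g(Y)+S(p)-\sum_ip_iY_i,
\end{equation}
where $(Y,p)$ is the unique solution, with $p_i\in A'\otimes\mathfrak m$, of
\[
Y_i=(\partial_iS)(p),\qquad p_i=(\partial_ig)(Y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Represent $\phi$ by strict maps of Gerstenhaber algebras
$A\xleftarrow{\sim}\tilde A\xrightarrow{\tilde\phi}A'$. Quasi-isomorphisms induce bijections on
gauge classes of Maurer--Cartan elements, and the gauge action on an even algebra is trivial.
Hence $g$ lifts to a Maurer--Cartan element $\tilde g$, and
$\phi^\sharp(g)=\tilde\phi(\tilde g)$ for any such lift.

The differential $d+\{\tilde g,-\}$ makes $\tilde A\otimes(\C\oplus\mathfrak m)$ into a
commutative dg algebra, which maps quasi-isomorphically to $A\otimes(\C\oplus\mathfrak m)$. Let
$\tilde h$ be a cycle that lifts $h$, and let $\eta^2=0$. Then $\tilde g+\eta\tilde h$ is a
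Maurer--Cartan element that lifts $g+\eta h$. The derivative therefore sends $h$ to
$\tilde\phi(\tilde h)$. This is multiplicative, since a product of such lifts is a lift of the
product.

(2) The equations for $(Y,p)$ are solved uniquely by iteration, since $\mathfrak m$ is
nilpotent. Set $U(\tau,u)=\phi^\sharp(\tau g+\sum u_ia_i)$. Part (1) gives
\[
\partial_\tau U=g(\partial_{u_1}U,\dots,\partial_{u_r}U),\qquad U(0,u)=S(u).
\]
These equations determine $U$, order by order in $\tau$. They are also satisfied by the critical
value in $(Y,p)$ of $\tau g(Y)+S(u+p)-\sum p_iY_i$. Indeed, the derivatives of this critical
value in $\tau$ and $u_i$ are $g(Y)$ and $Y_i$, and $p=0$ when $\tau=0$. Now set $\tau=1$ and
$u=0$.
\end{proof}

\section{The deformed full twist on two strands}\label{s:two}

Let $\overline\YS$ be the \emph{reduced} version of $\YS_2$. Here $R$ is replaced by $\C[x]$,
there is a single parameter $y=y_1-y_2$, and the curvature is $\frac12(x-x')y$. For each
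$n\geq2$, extending scalars to
\[
\Lambda=\C[x_1+x_2,x_3,\dots,x_n,\;y_1+y_2,y_3,\dots,y_n]
\]
gives a fully faithful monoidal dg functor $\overline\YS\otimes\Lambda\to\YS_n$.

We keep the notation $F$ and $\Sigma$ for the lifts to $\overline\YS$. As in
\cite[\S7.1]{HRW}, the curved full twist is
\[
F\simeq\big(\qdeg B\rightleftarrows\qdeg^{-1}\tdeg B\xrightarrow{\un}\qdeg^{-2}\tdeg^2R\big),
\]
where the forward arrow between the copies of $B$ is $x-x'$ and the backward arrow is $y/2$. The
map $\Sigma$ is $\un$ on the first term and $-y/2$ on the last. Let $z\colon\oone\to F$ be $\zip$
into the first term, and let $w\colon\oone\to F$ be $-2$ times the inclusion of the last term.
Then $\Sigma z=x$ and $\Sigma w=y$.

By \cite[Theorem 1.5]{GH}, composition with $\Sigma^{\star k}$ identifies $H\Hom(\oone,F^k)$
with the ideal $(x,y)^k\subset\C[x,y]$ for $k\geq0$. Hence, with product given by $\star$,
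\begin{equation}\label{eq:Rees}
\cal A:=\bigoplus_{k\geq0}H\Hom(\oone,F^k)\cong\C[x,y,z,w]/(xw-yz).
\end{equation}
This is a commutative domain, concentrated in even degrees.

\begin{lem}\label{lem:cover}
For $f\in\cal A$, the maps $\id_F\star f$ and $f\star\id_F$ are homotopic. Moreover,
$\cone(w)\star\cone(z)\simeq0$.
\end{lem}

\begin{proof}
Since $F$ is invertible, $\id_F\star f$ is homotopic to $f'\star\id_F$ for some $f'\in\cal A$.
Precomposing with $z$ gives $zf=f'z$, so $f'=f$.

It suffices to prove the second statement after setting $y=0$. Then $\cone(w)$ is equivalent to
a complex of two copies of $B$, and $\cone(z)$ is the exact sequence of bimodules
\[
0\to R\xrightarrow{\zip}B\xrightarrow{x-x'}B\xrightarrow{\un}R\to0.
\]
Its terms are free right $R$-modules, and the left action of $R^{s_1}$ agrees with the right
action. The sequence is therefore contractible as a complex of $(R^{s_1},R)$-bimodules. Thus
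$B\star\cone(z)=\qdeg^{-1}R\otimes_{R^{s_1}}\cone(z)$ is contractible, and the claim follows.
\end{proof}

Let $\JS$ be the localizing subcategory of dg $\overline\YS$-modules generated by shifts of the
$F^k$ with $k\in\Z$. By Lemma \ref{lem:cover} and \S\ref{ss:unit}(b), we have monoidal
categories $\JS[f^{-1}]$ for $f\in\{z,w,zw\}$. In each of them, $F$ is a shift of $\oone$. Let
$\cal E_1$, $\cal E_2$, and $\cal E_{12}$ be the respective endomorphism $E_2$-algebras of the
unit.

\begin{lem}\label{lem:fracture}
The cohomology rings of $\cal E_1,\cal E_2,\cal E_{12}$ are the rings $A_1,A_2,A_{12}$ from
\eqref{eq:charts}, with $v=w/z$. There is a monoidal equivalence
\[
\JS\simeq\Mod(\cal E_1)\times_{\Mod(\cal E_{12})}\Mod(\cal E_2).
\]
\end{lem}

\begin{proof}
Let $P_f$ be the colimit of the maps $\oone\to F^d\to F^{2d}\to\cdots$ given by $f\in\cal A_d$,
with shifts suppressed. By Lemma \ref{lem:cover} and \eqref{eq:Rees},
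\[
\bigoplus_{l\in\Z}H\Hom(F^{-l},F^k\star P_f)\cong\cal A[f^{-1}],
\]
on which $f$ acts invertibly. So $F^k\star P_f$ is right orthogonal to the ideal generated by
$\cone(f)$. The same then holds for every $M\star P_f$, because this ideal has compact
generators. The cone of $M\to M\star P_f$ lies in the ideal, so $-\star P_f$ is the
localization functor. It follows that $\oone$ and its shifts are compact generators of
$\JS[f^{-1}]$, and that $H\End(\oone)=\cal A[f^{-1}]_0$ there. This gives the rings
\eqref{eq:charts}.

The same computation shows that $P_w\star P_z\simeq P_{zw}\simeq P_z\star P_w$, so the
localizations commute. The total cofiber of the square formed by $\oone$, $P_w$, $P_z$, and
$P_w\star P_z$ is
\[
\cone(\oone\to P_w)\star\cone(\oone\to P_z).
\]
It is built from the objects $F^k\star\cone(w)\star\cone(z)\star F^l$, so it vanishes. Hence the
monoidal functor
\[
\JS\to\JS[z^{-1}]\times_{\JS[(zw)^{-1}]}\JS[w^{-1}]
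\]
is fully faithful. It is essentially surjective, since a compatible triple $(M_1,M_{12},M_2)$ is
the image of $M_1\times_{M_{12}}M_2$. Now apply \S\ref{ss:unit}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
By Lemma \ref{lem:formal}(2), choose equivalences $\cal E_1\simeq A_1$ and $\cal E_2\simeq A_2$.
By Lemma \ref{lem:formal}(3), choose $\cal E_{12}\simeq A_{12}$ so that
$\cal E_1\to\cal E_{12}$ becomes the inclusion. The remaining map becomes a morphism of
$E_2$-algebras $\Theta\colon A_2\to A_{12}$, and $\Theta_1$ is the inclusion.

Consider its generating function with respect to $y$ and $v^{-1}$. The weights
$\wt(x)=\qdeg^2$ and $\wt(v)=\qdeg^{-4}\tdeg^2$ are independent, and we have
\[
\tdeg^2=\wt(x^2v),\qquad\wt(p)=\wt(x),\qquad\wt(p')=\wt(x^2v^2).
\]
A monomial $p^ip'^jx^av^b$ can thus occur only if $i+2j+a=2$ and $2j+b=1$. The only one with
$i+j\geq2$ is $p^2v$. The generating function therefore has the stated form, for some $c\in\C$.

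Suppose that $c=0$. Then $\Theta$ is homotopic to the inclusion by Lemma \ref{lem:formal}(1).
By Lemma \ref{lem:fracture}, the monoidal structure on $\JS$ then extends to a symmetric one.
The flip on $F\star F$ is $\pm1$, and it must be $+1$ because $\Sigma\star\Sigma\neq0$. Lemma
\ref{lem:Koszul} now gives $\Sigma\star\id_{\cone(\Sigma)}=0$ in $\JS$. Passing to $\YS_2$ and
then to $\KS_2$, we contradict Proposition \ref{prop:key}(3).
\end{proof}

\begin{rem}
The coordinate $v$ is an interpolation coordinate in the sense of \cite[\S4.7]{HRW}, and the
quadratic term has a visible counterpart in that paper. The change of variables in
\cite[\S4.6]{HRW} sends $y$ to $\frac12(x+x')v$, rather than to $xv$. With $p=\frac12(x-x')$,
the curvature becomes $p\,xv-v\,p^2$. We make no use of this observation.
\end{rem}

\section{The ordinary Hilbert scheme}\label{s:Hilb}

We first specify the meaning of Theorem \ref{thm:Hilb}. Let $\Perf(\Hilb_n)$ be the category of
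perfect complexes that are equivariant for the scaling of $y$. Its $\Hom$-complexes are summed
over all weights, and weight $k$ is shifted up by $2k$ in cohomological degree. This is the
grading convention of \cite{GH}. A \emph{monoidal dg functor} is an exact, $\C$-linear, monoidal
functor of the associated $\infty$-categories. We do not require it to respect $\qdeg$-degrees,
and we forget the $\qdeg$-grading from now on.

Let $\Gamma=\bigoplus_{k\in\Z}H^0(\Hilb_n,\cal O(k))$, where $\cal O(1)=\det\cal T_n$. Then
$\Gamma_0=\C[\xx,\yy]^{\symg_n}$. The section $\Delta=1\wedge x\wedge\dots\wedge x^{n-1}$ of
$\cal O(1)$ is non-vanishing on an affine open set $U$. By \cite[Proposition 3.6.3]{Ha},
\[
\cal O(U)=\Gamma[\Delta^{-1}]_0=\C[\xx]^{\symg_n}[v_1,\dots,v_n],\qquad
y_i=\sum_kx_i^{k-1}v_k.
\]
The determinant of the trace form on $\cal T_n$ is a map $u\colon\cal O(2)\to\cal O$, and
$u(\Delta\otimes\Delta)=\prod_{i<j}(x_i-x_j)^2$.

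For the rest of this section, suppose that a functor as in Theorem \ref{thm:Hilb} exists.

\subsection{Specializing to two strands}

Let $\JS_{(x)}$ be obtained from $\JS$ by inverting all polynomials in $x$ with non-zero constant
term, and write $A_1',A_2',A_{12}'$ for the corresponding localizations of \eqref{eq:charts}. By
Lemma \ref{lem:formal}(3), these are the endomorphism $E_2$-algebras of the unit after further
inverting $z$, $w$, and $zw$. The two maps to $A_{12}'$ extend the inclusion and $\Theta$, so
they have the same generating functions as before. By Lemma \ref{lem:crit}(2), the first map
still induces the linear inclusion on Maurer--Cartan elements. We again denote the second by
$\Theta$.

Fix distinct non-zero scalars $a_3,\dots,a_n$, and consider the substitution
\begin{equation}\label{eq:spec}
\xx\mapsto(\tfrac x2,-\tfrac x2,a_3,\dots,a_n),\qquad
\yy\mapsto(\tfrac y2,-\tfrac y2,0,\dots,0).
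\end{equation}

\begin{lem}\label{lem:spec}
There are morphisms of $E_2$-algebras $\Phi\colon\cal O(U)\to A_1'$ and
$\Psi\colon\Gamma_0\to A_2'$ that induce \eqref{eq:spec} on cohomology, and such that
\begin{equation}\label{eq:match}
\Phi^\sharp(g)=\Theta^\sharp\big(\Psi^\sharp(g)\big)
\qquad\text{for all }g\in\Gamma_0\otimes\mathfrak m\text{ of degree two}.
\end{equation}
\end{lem}

\begin{proof}
Let $\JS'$ be the localizing subcategory of dg $\YS_n$-modules generated by pure braids. Our
functor induces a monoidal functor from graded $\Gamma$-modules to $\JS'$.

Let $\delta$ be the product of the $x_i-x_j$ over all $i<j$ other than $(i,j)=(1,2)$. The two
actions of $\delta$ on a pure braid are homotopic. So $\JS'[\delta^{-1}]$ is monoidal, and its
$\Hom$-spaces between pure braids are obtained by inverting $\delta$. By Lemma \ref{lem:cover},
both composites of $z$ and $\Sigma$ are homotopic to $x$. Conjugating, we obtain maps between
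$T_{\beta_{ij}}$ and $\oone$ whose composites are $\pm(x_i-x_j)$. In $\JS'[\delta^{-1}]$, every
pure braid is therefore isomorphic to a power of $F$, and $\FT_n\cong F$. Hence the fully
faithful monoidal functor
\[
(\JS\otimes\Lambda)[\delta^{-1}]\to\JS'[\delta^{-1}]
\]
is an equivalence. The substitution \eqref{eq:spec} defines a homomorphism $\Lambda\to\C$, and
it sends $\delta$ to a polynomial $\delta_0(x)$ with $\delta_0(0)\neq0$. Altogether, we obtain a
monoidal functor $G$ from graded $\Gamma$-modules to $\JS_{(x)}$. It sends $\cal O(1)$ to $F$,
and it acts on $\Gamma_0$ by \eqref{eq:spec}.

We claim that $G(\Delta)$ is a unit multiple of $z$. Under \eqref{eq:Rees}, it corresponds to an
element $f$ of the ideal $(x,y)$ in $\C[x]_{(x)}[y]$. Composition with $G(u)$ is a module map
from $(x,y)^2$ to this ring. Since $x,y$ is a regular sequence, this map is multiplication by
some element $h$. Thus $hf^2=\delta_0^2x^2$. As $f$ is not a unit, it is a unit multiple of $x$,
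which proves the claim.

Consequently, $G$ descends to a monoidal functor from graded $\Gamma[\Delta^{-1}]$-modules to
$\JS_{(x)}[z^{-1}]$. Let $\Phi$ be the induced map on endomorphisms of the unit. Let $\Psi$ be
the map induced by the composite of $G$ with $\JS_{(x)}\to\JS_{(x)}[w^{-1}]$. The two resulting
maps $\Gamma_0\to A_{12}'$ are both induced by $G$, which gives \eqref{eq:match}. Finally,
$\cal O(U)$ lies in the localization of $\Gamma_0$ at the discriminant, whose image in the domain
$A_1'$ is non-zero. So $\Phi_1$ is determined by its restriction to $\Gamma_0$.
\end{proof}

\subsection{A test function}

When $n=2$, we will evaluate \eqref{eq:match} on the global function $y^2$, which factors on $U$
as $x^2\cdot v^2$. For general $n$, we use an approximate version of this factorization.

Let $\mathfrak a\subset\C[\xx]^{\symg_n}$ be the maximal ideal of the orbit of
$(0,0,a_3,\dots,a_n)$. The ring $\C[\xx]/\mathfrak a^5\C[\xx]$ is a product of local Artinian
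rings, one for each point of this orbit. Choose a polynomial $\chi$ in one variable such that
$\chi-1$ vanishes at $0$, and $\chi$ vanishes at each $a_j$, to high order. We take this order
so high that every $\chi(x_i)$ equals $0$ or $1$ in every local factor. Set
$\chi_{ij}=\chi(x_i)\chi(x_j)$ and
\[
g=\sum_{i<j}\chi_{ij}(y_i-y_j)^2,\qquad
\tilde e=\sum_{i<j}\chi_{ij}(x_i-x_j)^2,\qquad
\tilde v=\sum_{i<j}\chi_{ij}\frac{y_i-y_j}{x_i-x_j}.
\]
Then $g\in\Gamma_0$ and $\tilde e,\tilde v\in\cal O(U)$, of degrees $4$, $0$, and $2$. In each
local factor, exactly one $\chi_{ij}$ equals $1$ and the others vanish. Averaging over
$\symg_n$, we obtain
\begin{equation}\label{eq:approx}
g-\tilde e\tilde v^2\in\mathfrak a^5\cal O(U).
\end{equation}
The substitution \eqref{eq:spec} sends $g$, $\tilde e$, $\tilde v$ to $\chi_0y^2$, $\chi_0x^2$,
$\chi_0v$, where $\chi_0=\chi(\frac x2)\chi(-\frac x2)\equiv1\bmod x$.

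Let $\e$ be a formal variable of degree $-2$. We now compute both sides of \eqref{eq:match} on
$\e g$, in $A_{12}'[[\e]]$.

\begin{lem}\label{lem:geometric}
Modulo $x^3$, we have
\[
\Theta^\sharp\big(\Psi^\sharp(\e g)\big)\equiv\frac{\e y^2}{1-4cv\e}
=\e y^2\big(1+4cv\e+16c^2v^2\e^2+\cdots\big).
\]
\end{lem}

\begin{proof}
The coefficient of $\e^k$ in $\Psi^\sharp(\e g)$ is an element of $A_2'$ of degree $2k+2$, so it
is divisible by $y^{k+1}$. Also, $\chi_0-1$ is divisible by $x=yv^{-1}$. Hence
\[
h:=\Psi^\sharp(\e g)\in\e y^2+\e y^3A_2'[[\e]].
\]
Apply Lemma \ref{lem:crit}(2) to $\Theta$, regarding $h$ as a function of $y$ and $v^{-1}$. The
critical point has $Y_2=v^{-1}$ and
\[
Y_1=y+2cvp,\qquad p\equiv2\e Y_1\bmod\e Y_1^2.
\]
Thus $Y_1$ is divisible by $x$, and $Y_1\equiv y/(1-4cv\e)\bmod x^2$. The value \eqref{eq:crit}
is
\[
h(Y)-cvp^2\equiv\e Y_1^2(1-4cv\e)\equiv\frac{\e y^2}{1-4cv\e}\pmod{x^3}.\qedhere
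\]
\end{proof}

\begin{lem}\label{lem:Catalan}
There is a scalar $\lambda$ such that, modulo $(x^3,\e^4)$,
\[
\Phi^\sharp(\e g)\equiv\e y^2\big(1+2\lambda v\e+5\lambda^2v^2\e^2\big).
\]
\end{lem}

\begin{proof}
Consider the derivative of $\Phi^\sharp$ at any point of the segment from $\e g$ to
$\e\tilde e\tilde v^2$. By Lemma \ref{lem:crit}(1), it is a ring homomorphism that agrees with
$\Phi_1$ modulo $\e$, so it maps $\mathfrak a$ into $(x,\e)$. Integrating along the segment and
using \eqref{eq:approx}, we obtain
\[
\Phi^\sharp(\e g)-\Phi^\sharp(\e\tilde e\tilde v^2)\in\e\cdot(x,\e)^5\subset(x^3,\e^4).
\]
It therefore suffices to compute $\Phi^\sharp(\e\tilde e\tilde v^2)$.

Let $S(p,p')$ be the generating function of $\Phi$ with respect to $\tilde e$ and $\tilde v$. It
has degree two. In $A_1'[[p,p']]$, the variables $p$ and $v$ have degree two, while $p'$ and $x$
have degree zero. Hence $S=pE+vN$ with $E,N\in\C[x]_{(x)}[[p']]$. The terms of $S$ that are
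linear in $(p,p')$ are given by $\Phi_1$, so
\[
E=\chi_0x^2+E_1(x)p'+O(p'^2),\qquad N=\chi_0p'+O(p'^2).
\]
Set $\lambda=E_1(0)$. The equations of Lemma \ref{lem:crit}(2) are
\[
Y_1=E,\qquad Y_2=p\,\partial_{p'}E+v\,\partial_{p'}N,\qquad
p=\e Y_2^2,\qquad p'=2\e Y_1Y_2.
\]
Since $E\in(x^2,p')$, the last equation shows that $p'$ is divisible by $x^2$. Thus
$Y_2\equiv v+\lambda p$ modulo $x$, while $E\equiv x^2+\lambda p'$ and $N\equiv p'$ modulo $x^3$.
The value \eqref{eq:crit} is
\[
pE+vN-p'Y_2\equiv p(x^2+\lambda p')+vp'-p'(v+\lambda p)=px^2\pmod{x^3}.
\]
Finally, $p\equiv\e(v+\lambda p)^2\bmod x$. Solving this by iteration gives
\[
p\equiv\e v^2+2\lambda v^3\e^2+5\lambda^2v^4\e^3\pmod{x,\e^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hilb}]
By \eqref{eq:match}, the expressions in Lemmata \ref{lem:geometric} and \ref{lem:Catalan} agree.
Comparing the coefficients of $x^2\e^2$ and $x^2\e^3$ gives
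\[
2\lambda=4c,\qquad5\lambda^2=16c^2.
\]
Hence $20c^2=16c^2$, so $c=0$. This contradicts Theorem \ref{thm:gluing}.
\end{proof}

\end{document}
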